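\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\SG}{\mathrm{S}\mathbb{G}}
\newcommand{\Sdet}{S^0\langle\det\rangle}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The dual of the $K(2)$-local sphere at $3$]
{A short calculation of the Brown--Comenetz dual of the $K(2)$-local sphere
at the prime $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goerss and Henn identified the Brown--Comenetz dual of the $K(2)$-local sphere
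at the prime $3$ as $S^2\wedge\Sdet\wedge P$, where $P$ is the only exotic
invertible spectrum that shifts $V(1)$ by $48$. We give a short proof of their
theorem. It needs neither the calculation of $\pi_*L_{K(2)}V(1)$, nor that of
the exotic Picard group, nor any finite resolution of the sphere.
\end{abstract}

\maketitle

\section{Introduction}

Brown--Comenetz duality \cite{BC} lifts Pontryagin duality to spectra: the dual
$IX$ of a spectrum $X$ has
$$
\pi_kIX\cong\Hom(\pi_{-k}X,\QQ/\ZZ).
$$
Its $K(n)$-local form is $I_nX=IM_nX$, where $M_nX$ is the fiber of
$L_nX\to L_{n-1}X$. If $I_n$ denotes the dual of the $K(n)$-local sphere, then
$I_nX\simeq F(X,I_n)$, so one spectrum governs the whole duality. See
\cite[\S10]{HS}.

Some notation is needed to say what is known about $I_n$. Let $E_n$ be the
Lubin--Tate spectrum of the Honda formal group of height $n$ over $\FF_{p^n}$,
and let $\GG_n$ be the extended Morava stabilizer group. All smash products are
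$K(n)$-localized, and $(E_n)_*X=\pi_*(E_n\wedge X)$ is regarded as a twisted
$\GG_n$-module. Gross and Hopkins \cite{HG,Str} showed that $I_n$ is invertible
and that
\begin{equation}\label{GrossHopkins}
(E_n)_*I_n\cong\Sigma^{n^2-n}(E_n)_*\langle\det\rangle .
\end{equation}
The module $(E_n)_*\langle\det\rangle$ is realized by the determinant sphere
$\Sdet$. Thus $I_n$ differs from $\Sigma^{n^2-n}\Sdet$ by an element of
$\kappa_n$, the group of invertible spectra $X$ with $(E_n)_*X\cong(E_n)_*$ as
twisted $\GG_n$-modules. This group vanishes when $p$ is large compared with
$n$. At small primes the exotic factor can be non-trivial, as happens already
for $n=1$ and $p=2$; see \cite{HMS,HSad}.

The case $n=2$ and $p=3$ was settled by Goerss and Henn. Let $V(1)$ be the
$K(2)$-localization of the cofiber of the Adams self map of the mod $3$ Moore
spectrum.

\begin{thm}[\cite{GH}]\label{main}
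Let $n=2$ and $p=3$. Exactly one element $P$ of $\kappa_2$ satisfies
$P\wedge V(1)\simeq\Sigma^{48}V(1)$. For this element,
$$
I_2\simeq S^2\wedge\Sdet\wedge P .
$$
Moreover $I_2\wedge V(1)\simeq\Sigma^{-22}V(1)$.
\end{thm}

Our purpose is to give a shorter proof. Uniqueness is Proposition \ref{free},
and the proof is completed in Theorem \ref{final} and Corollary \ref{selfdual}.

The argument of \cite{GH} starts from the full calculation of $\pi_*V(1)$
\cite{Shi,GHM} and its self-duality, observed by Behrens \cite{Beh}. It extends
that calculation to a subgroup of index $2$ in $\GG_2$. It then uses the
isomorphism $\kappa_2\cong(\ZZ/3)^2$ of \cite{Pic}, the centralizer resolution
of the sphere, and a Toda bracket criterion for extending maps over $V(1)$.
None of these is used here. Apart from (\ref{GrossHopkins}) and foundational
material, our inputs are Henn's calculation of the mod $3$ cohomology of the
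stabilizer group, the Tate cohomology of an element of order $3$, and two
classical relations of Toda. They are stated in Section \ref{background}.

We restrict the Adams--Novikov spectral sequence to the centralizer of an
element of order $3$ and invert $\beta_1$. For the sphere, $d_5$ then has the
simple form $d_5\Delta=\alpha\beta^2$ for a unit $\Delta$ of degree $24$, and
the tenth page is zero. The proof rests on two observations.
\begin{enumerate}
\item In positive filtration, the classes missed by restriction avoid the stems
$0,1,5,6$, which are the dimensions of the cells of $V(1)$. As a result, an
equivalence out of $V(1)$ can be produced by checking a single $d_5$ in the
localized spectral sequence (Theorem \ref{recognition}).
\item Define $P$ by the formula for $I_2$, and let $\iota$ generate $(E_2)_0P$.
Dualizing the fact that $\beta_1^4\neq0$ in $\pi_{40}V(1)$ gives a class of
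filtration at least $12$ in $\pi_{76}(P\wedge V(1))$. Such a class can exist
only if $d_5(\Delta^2\iota)=0$ (Proposition \ref{key}).
\end{enumerate}

Several ideas come from earlier work. Testing $I_2$ against $V(1)$, and the
reduction that opens the proof of Theorem \ref{det}, are from \cite{GH}. Our
names for cohomology classes follow \cite{GHM}. The study of an exotic spectrum
through the first differential on its generator goes back to
\cite{HSad,KS,Pic}, and the detection of $\beta_{p/p}$ on a subgroup of order
$p$ to Ravenel \cite{Arf}. The $E_2$-term of the localized spectral sequence is
essentially the Farrell--Tate cohomology found by Symonds \cite{Sym}. Bobkova,
Lachmann, Li, Lima, Stojanoska and Zhang \cite{Six} compare the Adams--Novikov
spectral sequence with its $\beta$-localization to obtain vanishing lines and
bounds on $\kappa_{p-1}$; theirs is the method closest to ours. Finally,
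\cite{BBS} and \cite{BGHS} together determine the exotic factor of $I_{p-1}$
after smashing with the fixed points of certain finite subgroups. At $p=3$ this
does not determine $P$, because finite subgroups do not detect all of
$\kappa_2$ \cite{Pic}.

\section{Background}\label{background}

From now on $p=3$ and $n=2$, and spectra are $K(2)$-local unless we say
otherwise. We abbreviate $E=E_2$, $\GG=\GG_2$ and $V=V(1)$, and put
$$
K_*=E_*V=E_*/(3,v_1)=\FF_9[u^{\pm1}],\qquad |u|=-2,\qquad v_2=u^{-8}.
$$
We write the Adams--Novikov spectral sequence as
$$
\cE_2^{s,t}(Z)=H^s(\GG,E_tZ)\Longrightarrow\pi_{t-s}Z,
$$
and call $s$ the filtration and $t-s$ the stem. It converges strongly when $Z$
is dualizable \cite{DH}.

Let $\WW=W(\FF_9)$, with Frobenius $\phi$ and a primitive eighth root of unity
$\omega$. Let $\cO=\WW\oplus\WW S$, where $S^2=3$ and $Sg=\phi(g)S$ for
$g\in\WW$. Then
$$
\GG=\cO^\times\rtimes\langle\phi\rangle=S_2\rtimes SD_{16},\qquad
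S_2=1+S\cO,\qquad SD_{16}=\langle\omega,\phi\rangle .
$$
An element $g_0+g_1S$ acts $\FF_9$-linearly on $K_*$ and sends $u$ to $g_0u$,
while $\phi$ is antilinear and fixes $u$. The determinant
$\GG\to\ZZ_3^\times$ is trivial on $\phi$ and sends $g_0+g_1S$ to
$g_0\phi(g_0)-3g_1\phi(g_1)$.

The central element $-1$ acts on $E_{2k}$ by $(-1)^k$. Hence a subgroup
containing $-1$ has no cohomology with coefficients in $E_t$ or $K_t$ unless
$4$ divides $t$. We refer to this as \emph{sparseness}.

The element $\varpi=\omega S$ has square $-3$. Put
$$
\sigma=-\tfrac12(1+\varpi),\qquad \eta=\exp(3\varpi),\qquad \psi=4 .
$$
Then $\sigma$ has order $3$. Its centralizer in $S_2$ is
$C=1+\varpi\ZZ_3[\varpi]\cong C_3\times\ZZ_3^2$, topologically generated by
$\sigma$, $\eta$ and $\psi$. We shall work with the \emph{discrete} group
$$
\Gamma=\langle-1,\sigma,\eta,\psi\rangle\cong C_6\times\ZZ^2 .
$$
It is normalized by $Q_8=\langle\omega^2,\omega\phi\rangle$. Indeed
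$\omega\phi$ commutes with $\varpi$, while $\omega^2$ conjugates $\varpi$ to
$-\varpi$ and so inverts $\sigma$ and $\eta$.

Let $x\in H^1(\Gamma,\FF_3)$ and $e,\zeta\in H^1(\Gamma,\ZZ)$ be dual to
$\sigma$, $\eta$ and $\psi$, and let $y\in H^2(\Gamma,\ZZ)$ be the Bockstein
of $x$. Then
$$
H^*(C,\FF_3)\cong H^*(\Gamma,\FF_3)=\FF_3[y]\otimes\Lambda(x,e,\zeta).
$$
The element $\omega\phi$ fixes these four classes; $\omega^2$ fixes $\zeta$ and
negates the other three. Let $C'=\omega C\omega^{-1}$, and let a prime denote
the transport of a class from $C$ to $C'$ by $\omega$.

Here are the three results that we quote.

\begin{thm}[Henn {\cite[\S4]{Henn}}; see also {\cite[\S4]{GHMR}}]\label{henn}
The restriction map
$$
H^*(S_2,\FF_3)\longrightarrow H^*(C,\FF_3)\times H^*(C',\FF_3)
$$
is injective. Its image contains $(\zeta,\zeta')$, $(xe,-x'e')$, and the ideal
of the target generated by $(y,0)$ and $(0,y')$.
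\end{thm}

\begin{thm}[Hopkins--Miller; see {\cite[\S3]{GHMR}}]\label{hm}
The Tate cohomology $\widehat H^*(C_3,E_*)$ is the tensor product of
$\FF_9[y^{\pm1},\delta^{\pm1}]$, where $\delta$ has bidegree $(0,6)$, with an
exterior algebra on a class of bidegree $(1,4)$.
\end{thm}

\begin{thm}[Toda; see {\cite[\S4.4 and Table A3.4]{Green}}]\label{toda}
In the Adams--Novikov spectral sequence of the unlocalized sphere,
$d_5\beta_{3/3}=\pm\alpha_1\beta_1^3$. In the stable homotopy groups of
spheres, $\beta_1^6=0$.
\end{thm}

We also need the usual cobar representatives \cite[\S6.4]{Green}. Modulo
$(3,v_1)$ and up to sign, they are
\begin{equation}\label{cobar}
\alpha_1=[t_1],\qquad
\beta_1=[t_1|t_1^2]+[t_1^2|t_1],\qquad
\beta_{3/3}=[t_1^3|t_1^6]+[t_1^6|t_1^3].
\end{equation}

\begin{rem}\label{V}
Three elementary facts about $V$ hold even before localization. First, its
Spanier--Whitehead dual is $\Sigma^{-6}V$. Second, its identity map has order
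$3$; this is so for the Moore spectrum, and the unlocalized $V$ has
$\pi_5=\pi_6=0$. Third, $v_2$ is the Hurewicz image of a class in $\pi_{16}V$.
Indeed, the normalized cobar complex of $BP_*/(3,v_1)$ vanishes for $t<4s$, and
in bidegree $(5,20)$ it is spanned by the coboundary $[t_1|t_1|t_1|t_1|t_1]$.
\end{rem}

\section{The calculation of the $\beta$-inverted spectral sequence}

\subsection{Inverting $\beta$}
The discrete group $\Gamma Q_8$ acts on $E$ by $E_\infty$-maps. For each $Z$ we
therefore have an ordinary homotopy fixed point spectral sequence
$$
H^s(\Gamma,E_tZ)\Longrightarrow\pi_{t-s}(E\wedge Z)^{h\Gamma}
$$
with an action of $Q_8$. It is natural in $Z$, and is a module over the
spectral sequence for $S^0$. It receives a map from $\cE_r(Z)$ which is
restriction on the second page.

Let $\alpha$ and $\beta$ be the images of $\alpha_1$ and $\beta_1$. They are
permanent cycles, so we may invert $\beta$; call the resulting spectral
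sequence $\hE_r(Z)$. Since $Q_8$ has order prime to $3$, its invariants form a
spectral sequence, and we have a natural map
$$
\rho:\cE_r(Z)\longrightarrow\hE_r(Z)^{Q_8}.
$$
We never use the convergence of $\hE_r(Z)$.

\begin{lem}\label{ten}
For every $Z$ we have $\hE_{10}(Z)=0$.
\end{lem}

\begin{proof}
By Theorem \ref{toda}, the class $\beta_1^6$ of filtration $12$ does not
survive. It is a permanent cycle, and by sparseness only $d_5$ or $d_9$ can hit
it. So the unit $\beta^6$ is zero in $\hE_{10}(S^0)$.
\end{proof}

\subsection{The $E_2$-term}
The group $\Gamma$ acts trivially on $K_t$ when $4$ divides $t$, so
$$
H^*(\Gamma,K_*)=\FF_9[y,u^{\pm2}]\otimes\Lambda(x,e,\zeta).
$$
The cocycle $t_1$ restricts to a homomorphism $\Gamma\to K_4$ which, up to a
unit, records the coefficient of $S$ modulo $3$. It is non-zero on $\sigma$ and
zero on $-1$, $\eta$ and $\psi$. Thus it equals $cu^{-2}x$ for some
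$c\in\FF_9^\times$. As functions on $\Gamma$ we have $x^3=x$, and the cocycle
$[x|x^2]+[x^2|x]$ represents $\pm y$. By (\ref{cobar}), the images of our three
classes in $H^*(\Gamma,K_*)$ are
\begin{equation}\label{images}
\alpha\mapsto\pm cu^{-2}x,\qquad
\beta\mapsto\pm c^3u^{-6}y,\qquad
\beta_{3/3}\mapsto\pm c^9u^{-18}y .
\end{equation}

\begin{prop}\label{E2}
1) We have
$\hE_2(S^0)=\FF_9[\beta^{\pm1},y^{\pm1}]\otimes\Lambda(\alpha,e,\zeta)$, and
the reduction $\hE_2(S^0)\to\hE_2(V)$ is injective.

2) For every $Z$, the map $H^s(\Gamma,E_tZ)\to\hE_2^{s,t}(Z)$ is onto for
$s=2$ and bijective for $s\geq3$.
\end{prop}

\begin{proof}
By (\ref{images}), $\alpha$ and $\beta$ restrict non-trivially to $C_6$. Taking
invariants under $-1$ in Theorem \ref{hm} then gives
$$
\beta^{-1}H^*(C_6,E_*)=\widehat H^*(C_6,E_*)
=\FF_9[\beta^{\pm1},y^{\pm1}]\otimes\Lambda(\alpha).
$$
Invert $\beta$ in the Hochschild--Serre spectral sequence of
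$C_6\to\Gamma\to\ZZ^2$. Then $y$ acts invertibly on it, hence is a unit in
$\hE_2(S^0)$. All the generators above are now defined on $\Gamma$, so $\ZZ^2$
fixes them and the spectral sequence collapses. This gives the formula in (1),
and injectivity follows from (\ref{images}).

Since $\beta$ is a unit in Tate cohomology, multiplication by $\beta$ on
$H^q(C_6,E_*Z)$ is onto for $q=0$ and bijective for $q\geq1$. In other words,
its mapping cone has cohomology only in negative degrees. As $\ZZ^2$ has
cohomological dimension $2$, the corresponding cone for $\Gamma$ has cohomology
only in degrees at most $1$. This proves (2).
\end{proof}

Define $Q_8$-invariant classes
$$
\Delta=\beta^2y^{-2}\in\hE_2^{0,24}(S^0),\qquad
a=e\beta^3y^{-3}\in\hE_2^{1,36}(S^0).
$$
By (\ref{images}) they reduce to unit multiples of $u^{-12}$ and $u^{-18}e$.
Let $w=\Delta v_2^{-1}\in K_8$. Then
\begin{align}
\hE_2(S^0)^{Q_8}&=\FF_3[\beta^{\pm1},\Delta^{\pm1}]\otimes
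\Lambda(\alpha,a,\zeta),\label{invS}\\
H^*(\Gamma,K_*)^{Q_8}&=\FF_3[\beta,w^{\pm1}]\otimes
\Lambda(\alpha,a,\zeta).\label{invV}
\end{align}
To see this, note that before taking invariants each ring is obtained from
$\FF_9[f^{\pm1}]$, with $f=\beta/y$ or $f=u^{-2}$, by adjoining the invariant
classes $\beta,\alpha,a,\zeta$ (and $\beta^{-1}$ in the first case). The
element $\omega^2$ is linear and negates $f$, and $\omega\phi$ is antilinear.
So the invariants in $\FF_9f^i$ are $\FF_3$ for even $i$ and zero for odd $i$.
In particular $v_2=\pm w^2$.

Every degree count below can be read from the following list of the monomials
in $\beta,\alpha,a,\zeta$, each shown with its internal degree $t$.
\begin{equation}\label{table}
\begin{array}{c|llll}
s=2&\beta\ (12)&\alpha\zeta\ (4)&a\zeta\ (36)&\alpha a\ (40)\\
s=3&\alpha\beta\ (16)&a\beta\ (48)&\zeta\beta\ (12)&\alpha a\zeta\ (40)\\
s=5&\alpha\beta^2\ (28)&a\beta^2\ (60)&\zeta\beta^2\ (24)&
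\alpha a\zeta\beta\ (52)
\end{array}
\end{equation}

\subsection{The differential $d_5$}
If $X$ is invertible and $E_*X$ has a $\Gamma$-invariant generator
$\iota\in E_0X$, then $\hE_2(X)$ is free on $\iota$ over $\hE_2(S^0)$, and
$\hE_2(X)=\hE_5(X)$ by sparseness.

\begin{prop}\label{d5}
1) In $\hE_5(S^0)$, the classes $\alpha$, $\beta$, $a$, $\zeta$ and the
elements of $\FF_9$ are cycles. After changing the sign of $\alpha$ if
necessary,
$$
d_5\Delta=\alpha\beta^2 .
$$

2) For $X$ as above, a $d_5$-cycle in $\hE_5^{0,24j}(X)$ is a $d_r$-cycle for
all $r$.
\end{prop}

\begin{proof}
The classes $e$ and $\zeta$ are represented by maps $B\Gamma\to S^1$. They are
therefore permanent cycles for the trivial action of $\Gamma$ on the sphere,
and so also for $E$. Cubes are $d_5$-cycles, since we are in characteristic
$3$. This accounts for $\FF_9$ and $y^{-3}$, and hence for $a$. By
(\ref{images}) and the injectivity in Proposition \ref{E2}, the image of
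$\beta_{3/3}$ is $\pm\beta\Delta$. Toda's differential now gives $d_5\Delta$.

For (2), sparseness and Lemma \ref{ten} leave only $d_9$, whose target has
$t=24j+8$. By Proposition \ref{E2}, $\hE_2(X)$ is concentrated in degrees
$t\equiv0,4\pmod{12}$.
\end{proof}

Note that $V$ is not a ring spectrum. We shall apply the Leibniz rule to
$\hE_r(V)$ only as a module over $\hE_r(S^0)$.

\subsection{The image of restriction}
The next result is contained in \cite[Corollary 19]{GHM}. We recall how it
follows from Theorem \ref{henn}.

\begin{prop}\label{restriction}
The ring map $H^*(\GG,K_*)\to H^*(\Gamma,K_*)^{Q_8}$ is injective. Its image
contains $v_2^{\pm1}$, $\zeta$, $\alpha a$, and all multiples of $\beta$. In
particular, it is bijective in cohomological degrees $s\geq4$.
\end{prop}

\begin{proof}
The group $S_2$ acts trivially on $K_*$, and $SD_{16}$ permutes $C$ and $C'$
transitively with stabilizer $Q_8$. So our map is obtained from that of Theorem
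\ref{henn} by tensoring with $K_*$ and taking $SD_{16}$-invariants. These
operations are exact. This gives injectivity and all the listed classes except
$\alpha a$.

Both $(xe,-x'e')$ and $w^5$ are fixed by $Q_8$ and negated by $\omega$, so their
product is invariant. It restricts to $w^5xe$. This is a non-zero element of
$H^2(\Gamma,K_{40})^{Q_8}$, and by (\ref{table}) that group is spanned by
$\alpha a$.
\end{proof}

\section{Creating equivalences out of $V(1)$}

We begin with a standard comparison argument. Fix $Z$ and integers $m$ and $k$.
Let $\mathsf C_r(m,k)$ be the statement that
$\rho:\cE_r(Z)\to\hE_r(Z)^{Q_8}$ is
\begin{itemize}
\item onto in stem $m+1$ and filtrations $\geq k$, and
\item injective in stem $m$ and filtrations $\geq k+r-1$.
\end{itemize}

\begin{lem}\label{compare}
$\mathsf C_r(m,k)$ implies $\mathsf C_{r+1}(m,k)$.
\end{lem}

\begin{proof}
An invariant $d_r$-cycle in stem $m+1$ and filtration $\geq k$ has the form
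$\rho z$. Then $\rho d_rz=0$, so $d_rz=0$. This gives surjectivity. Now let $z$
be a $d_r$-cycle in stem $m$ and filtration $\geq k+r$ such that $\rho z$ is a
boundary. Then $\rho z=d_r\rho z'$ for some $z'$, and so $z=d_rz'$.
\end{proof}

Suppose that $Y$ is a spectrum with $E_*Y\cong K_*$ as twisted $\GG$-modules.
The $E$-module $E\wedge V$ is the Koszul object $E/(3,v_1)$, and $3$ and $v_1$
act as zero on $K_*$. So the cells of $V$ give $E_tF(V,Y)$ a filtration with
quotients
\begin{equation}\label{cells}
K_t,\quad K_{t+1},\quad K_{t+5},\quad K_{t+6}.
\end{equation}
The projection onto $K_t$ is restriction to the bottom cell.

\begin{prop}\label{lift}
Let $Z$ be an element of $\kappa_2$, or let $Z=F(V,Y)$ with $Y$ as above. If
$z\in\cE_2^{0,0}(Z)$ and $\rho z$ is a $d_r$-cycle for all $r$, then $z$ is a
permanent cycle.
\end{prop}

\begin{proof}
It is enough to prove $\mathsf C_2(-1,1)$. For then Lemma \ref{compare} shows
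that $\rho$ is injective on $\cE_r^{r,r-1}(Z)$, the group containing $d_rz$, for
every $r$. Thus we must show for each $s\geq1$ that $\rho$ is onto in bidegree
$(s,s)$ and injective in bidegree $(s+1,s)$. For $s=1$ all these groups vanish,
by sparseness and (\ref{cells}). Let $s\geq2$.

Call a module $M$ \emph{$s$-regular} if $H^i(\GG,M)\to H^i(\Gamma,M)^{Q_8}$ is
onto for $i=s$ and injective for $i=s+1$. By Proposition \ref{E2}(2), it
suffices to show that $E_sZ$ is $s$-regular. By the five lemma, an extension of
$s$-regular modules is $s$-regular. So is an inverse limit of a tower of finite
$s$-regular modules, because their cohomology groups are finite. By sparseness
and Proposition \ref{restriction}, $K_t$ is $s$-regular if $4\nmid t$ or
$s\geq4$.

If $Z\in\kappa_2$, sparseness lets us assume $s\geq4$. Now $E_sZ$ is the limit
of its quotients by the powers of the maximal ideal, and these are finite
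iterated extensions of modules $K_t$. So it is $s$-regular.

If $Z=F(V,Y)$, we need $K_t$ to be $s$-regular when $t-s\in\{0,1,5,6\}$. Only
three cases with $4\mid t$ and $s<4$ occur. By (\ref{table}), the groups
$H^s(\Gamma,K_t)^{Q_8}$ in those cases have the following bases:
$$
\begin{array}{ll}
(s,t)=(2,8):&\alpha aw^{-4};\\
(s,t)=(3,4):&\zeta\beta w^{-1};\\
(s,t)=(3,8):&\alpha\beta w^{-1},\quad a\beta w^{-5},\quad\alpha a\zeta w^{-4}.
\end{array}
$$
Since $w^{-4}=v_2^{-2}$, all five classes lie in the image of restriction by
Proposition \ref{restriction}.
\end{proof}

\begin{thm}\label{recognition}
Let $X$ be invertible, with a $\Gamma$-invariant generator $\iota\in E_0X$.
Suppose that for some integer $j$
\begin{enumerate}
\item $E_*(X\wedge V)\cong\Sigma^{24j}K_*$ as twisted $\GG$-modules, and
\item $d_5(\Delta^j\iota)=0$ in $\hE_5(X)$.
\end{enumerate}
Then $X\wedge V\simeq\Sigma^{24j}V$.
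\end{thm}

\begin{proof}
Put $Y=\Sigma^{-24j}X\wedge V$ and $Z=F(V,Y)$. By (1) there is a
$\GG$-invariant generator $\iota_Y\in E_0Y$. As $E_0Y$ is one-dimensional over
$\FF_9$, the class $\rho\iota_Y$ is the reduction of $\gamma\Delta^j\iota$ for
some $\gamma\in\FF_9^\times$. This reduction is induced by the composite
$$
\Sigma^{-24j}X\longrightarrow Z\longrightarrow Y,
$$
where the first map is adjoint to the identity and the second is restriction to
the bottom cell.

By (\ref{cells}) and sparseness, the second map is an isomorphism on
$\cE_2^{0,0}$ and on $\hE_2^{0,0}$. Hence $\iota_Y$ lifts to a class
$z\in\cE_2^{0,0}(Z)$, and $\rho z$ is the image of $\gamma\Delta^j\iota$ under
the first map. By (2) and Proposition \ref{d5}, $\gamma\Delta^j\iota$ is a
$d_r$-cycle for all $r$. So $z$ is a permanent cycle by Proposition \ref{lift}.
It detects a map $V\to Y$ which carries $1\in E_0V$ to $\iota_Y$. This map is
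an isomorphism on $E_*$, hence an equivalence.
\end{proof}

As a first application we recover the $K(2)$-local form of the periodicity
theorem of Behrens and Pemmaraju \cite{BP}.

\begin{cor}\label{period}
There is an equivalence $\Sigma^{144}V\simeq V$.
\end{cor}

\begin{proof}
Take $X=S^0$ and $j=6$. The unit $v_2^9\in K_{144}$ is invariant, and
$d_5\Delta^6=0$.
\end{proof}

\section{Exotic invertible spectra and $V(1)$}

Smashing with $V$ distinguishes the elements of $\kappa_2$. This can also be
deduced from \cite{Pic}, but the proof is now immediate.

\begin{prop}\label{free}
If $X,X'\in\kappa_2$ and $X\wedge V\simeq X'\wedge V$, then $X\simeq X'$.
\end{prop}

\begin{proof}
After smashing with the inverse of $X'$ we may assume $X'=S^0$. Let
$\iota\in E_0X$ be a $\GG$-invariant generator. Its reduction spans
$\cE_2^{0,0}(X\wedge V)\cong\FF_3$, and is a permanent cycle because
$X\wedge V\simeq V$. The reduction $\hE_5(X)\to\hE_5(X\wedge V)$ is injective
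by Proposition \ref{E2}(1), so $d_5\rho\iota=0$. By Propositions \ref{d5}(2)
and \ref{lift}, $\iota$ is a permanent cycle. It detects an equivalence
$S^0\to X$.
\end{proof}

\section{The determinant sphere and $V(1)$}

We recall the construction of $\Sdet$ from \cite[\S2]{Pic}; see also
\cite{BBGS}. Let $\SG$ be the kernel of the determinant. The group
$\GG/\SG\cong\{\pm1\}\times(1+3\ZZ_3)$ acts on $E^{h\SG}$, and we let $A$ be the
summand on which the element of order $2$ acts by $-1$. Then $\Sdet$ is the
fiber of
$$
\psi-\lambda:A\longrightarrow A,\qquad \lambda=\det(\psi)^{\pm1}=16^{\pm1}.
$$
The exponent depends on conventions for the actions, and is chosen so that
$E_*\Sdet\cong E_*\langle\det\rangle$. We use only that
$\lambda\equiv1\pmod3$.

\begin{thm}\label{det}
There is an equivalence $\Sdet\wedge V\simeq\Sigma^{72}V$.
\end{thm}

\begin{proof}
Let $\chi:\GG\to\{\pm1\}$ be the determinant modulo $3$, and let $\GG^0$ be its
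kernel. Note that $\Gamma\subseteq\GG^0$. Since $\psi$ topologically generates
$\GG^0/\SG$, the fiber of $\psi-1$ on $E^{h\SG}$ is $E^{h\GG^0}$
\cite[\S8]{DH}. So the fiber of $\psi-1$ on $A$ is the $(-1)$-eigenspectrum $L$
of $E^{h\GG^0}$. The identity of $V$ has order $3$, so $\psi-\lambda$ and
$\psi-1$ become homotopic after smashing with $V$. Therefore
$$
\Sdet\wedge V\simeq L\wedge V .
$$

We apply Theorem \ref{recognition} to $L$ with $j=3$. By \cite{DH},
$E_*E^{h\GG^0}$ is the ring of functions $\GG/\GG^0\to E_*$. Its summand $E_*L$
is free on the function $\iota=\chi$, and $\GG$ acts on $\iota$ through $\chi$.
In particular $L$ is invertible \cite{HMS} and $\iota$ is $\Gamma$-invariant.

An element $g=g_0+g_1S$ multiplies $u^{-36}\in K_{72}$ by
$g_0^{-36}=g_0^4=\chi(g)$, and $\phi$ fixes both $u$ and $\iota$. Hence
$u^{-36}\iota$ is a $\GG$-invariant generator of $E_{72}(L\wedge V)$, which
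gives hypothesis (1). In the multiplicative spectral sequence
$\hE_r(E^{h\GG^0})$ we have $\Delta^3\iota=(\Delta\iota)^3$, so this class is a
$d_5$-cycle. As $\hE_r(L)$ is a summand, hypothesis (2) follows.
\end{proof}

\section{The dual of the sphere}

Define
$$
P=S^{-2}\wedge\Sdet^{-1}\wedge I_2 .
$$
By (\ref{GrossHopkins}), $P$ lies in $\kappa_2$. Remark \ref{V}, Theorem
\ref{det} and Corollary \ref{period} give
$$
F(V,I_2)\simeq\Sigma^{-6}I_2\wedge V\simeq\Sigma^{68}P\wedge V
\simeq\Sigma^{-76}P\wedge V .
$$
Since $V$ has type $2$, we have $M_2V\simeq V$. So there are isomorphisms
\begin{equation}\label{duality}
\pi_k(P\wedge V)\cong\Hom(\pi_{76-k}V,\QQ/\ZZ),
\end{equation}
compatible with multiplication by $\beta_1$. The only information about
$\pi_*V$ that we feed into (\ref{duality}) is the following.

\begin{lem}\label{beta4}
The image of $\beta_1^4$ in $\pi_{40}V$ is non-zero.
\end{lem}

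\begin{proof}
The class $\beta^4\in\cE_2^{8,48}(V)$ is non-zero, and by sparseness it could
be hit only by a $d_5$ from bidegree $(3,44)$. By (\ref{table}), the group
$\hE_5^{3,44}(V)^{Q_8}$ is spanned by $\zeta\beta w^4$. As $\zeta$ is a cycle,
$d_5$ of this class is a multiple of $\zeta$, and $\beta^4$ is not.
\end{proof}

\begin{prop}\label{key}
Let $\iota\in E_0P$ be a $\GG$-invariant generator. Then
$d_5(\Delta^2\iota)=0$ in $\hE_5(P)$.
\end{prop}

\begin{proof}
Put $Y=P\wedge V$. The class $\iota$ identifies $\cE_2(Y)$ and $\hE_2(Y)$ with
$\cE_2(V)$ and $\hE_2(V)$. By Proposition \ref{restriction}, $\rho$ is
injective on $\cE_2(Y)=\cE_5(Y)$ and is onto in filtrations $\geq4$.

\smallskip
\emph{Step 1: $\cE_{10}(Y)$ is non-zero in stem $76$ in some filtration
$\geq12$.} By Lemma \ref{beta4} and (\ref{duality}), there is a class
$\xi\in\pi_{36}Y$ with $\beta_1^4\xi\neq0$. We have $\cE_2^{0,36}(Y)=0$ by
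(\ref{invV}), since $8\nmid36$. So by sparseness $\xi$ has filtration at least
$4$. Hence $\beta_1^4\xi\in\pi_{76}Y$ is a non-zero class of filtration at
least $12$.

\smallskip
\emph{Step 2: the map $\rho:\cE_9^{3,80}(Y)\to\hE_9^{3,80}(Y)^{Q_8}$ is not
onto.} The statement $\mathsf C_2(76,4)$ holds, so $\mathsf C_9(76,4)$ holds by
Lemma \ref{compare}. Stem $76$ is zero in filtration $11$ by sparseness. So if
the map in question were onto, then $\mathsf C_9(76,3)$ would hold, and hence
$\mathsf C_{10}(76,3)$. Then $\cE_{10}(Y)$ would inject into $\hE_{10}(Y)=0$ in
stem $76$ and filtrations $\geq12$. This contradicts Step 1.

\smallskip
\emph{Step 3: the differential.} By (\ref{table}), the group
$\hE_5^{3,80}(Y)^{Q_8}$ has the basis
$$
\alpha\beta w^8\iota,\qquad a\beta w^4\iota,\qquad \alpha a\zeta w^5\iota .
$$
Let $\theta$ denote the coefficient of the last element. By Proposition
\ref{restriction}, the kernel of $\theta$ lies in the image of $\rho$.

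We claim that $\theta$ vanishes on invariant $d_5$-boundaries. If it did not,
every invariant $d_5$-cycle in this bidegree could be changed by a boundary to
one of the form $\rho z$. We would have $d_5z=0$, because $\rho$ is injective.
Since the sixth and ninth pages agree by sparseness, this contradicts Step 2.

By (\ref{invS}) and (\ref{table}) there are $c_1,c_2\in\FF_3$ such that in
$\hE_5(P)$
$$
d_5\iota=(c_1\,\alpha\beta^2\Delta^{-1}
+c_2\,\alpha a\zeta\beta\Delta^{-2})\,\iota .
$$
By Remark \ref{V}, multiplication by $v_2$ from $\hE_5(P)$ to $\hE_5(Y)$ is
induced by a map $\Sigma^{16}P\to Y$, so it commutes with $d_5$. Using
Proposition \ref{d5}, we compute two boundaries in bidegree $(3,80)$:
\begin{align*}
d_5(\beta^{-1}\Delta^3\iota\cdot v_2)
&=(c_1\,\alpha\beta\Delta^2+c_2\,\alpha a\zeta\Delta)\,\iota\cdot v_2,\\
d_5(a\zeta\beta^{-2}\Delta^2\iota\cdot v_2)
&=(2+c_1)\,\alpha a\zeta\Delta\,\iota\cdot v_2 .
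\end{align*}
Now $\Delta v_2=w^5$, so applying $\theta$ gives $c_2=0$ and $2+c_1=0$.
Therefore
\[
d_5(\Delta^2\iota)
=\big((2+c_1)\,\alpha\beta^2\Delta+c_2\,\alpha a\zeta\beta\big)\,\iota=0 .
\qedhere
\]
\end{proof}

\begin{thm}\label{final}
We have $I_2\simeq S^2\wedge\Sdet\wedge P$ and $P\wedge V\simeq\Sigma^{48}V$.
No other element of $\kappa_2$ satisfies the second equivalence.
\end{thm}

\begin{proof}
The first equivalence is the definition of $P$. For the second, apply Theorem
\ref{recognition} with $X=P$ and $j=2$. Hypothesis (1) holds because
$v_2^3\in K_{48}$ is an invariant unit, and hypothesis (2) is Proposition
\ref{key}. Uniqueness follows from Proposition \ref{free}.
\end{proof}

\begin{cor}\label{selfdual}
There is an equivalence $I_2\wedge V\simeq\Sigma^{-22}V$.
\end{cor}

\begin{proof}
Theorems \ref{det} and \ref{final} give $I_2\wedge V\simeq\Sigma^{122}V$. Now
apply Corollary \ref{period}.
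\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{BBGS} T. Barthel, A. Beaudry, P. G. Goerss and V. Stojanoska,
\emph{Constructing the determinant sphere using a Tate twist},
arXiv:1810.06651.

\bibitem{BBS} T. Barthel, A. Beaudry and V. Stojanoska,
\emph{Gross--Hopkins duals of higher real $K$-theory spectra},
arXiv:1705.07036.

\bibitem{BGHS} A. Beaudry, P. G. Goerss, M. J. Hopkins and V. Stojanoska,
\emph{Dualizing spheres for compact $p$-adic analytic groups and duality in
chromatic homotopy}, arXiv:2010.09518.

\bibitem{Beh} M. Behrens, \emph{A modular description of the $K(2)$-local
sphere at the prime $3$}, Topology \textbf{45} (2006), 343--402.

\bibitem{BP} M. Behrens and S. Pemmaraju, \emph{On the existence of the self
map $v_2^9$ on the Smith--Toda complex $V(1)$ at the prime $3$}, Contemp. Math.
\textbf{346} (2004); arXiv:math/0303223.

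\bibitem{Six} I. Bobkova, A. Lachmann, A. Li, A. Lima, V. Stojanoska and
A. Y. Zhang, \emph{Bounding the $K(p-1)$-local exotic Picard group at $p>3$},
arXiv:2403.15572.

\bibitem{BC} E. H. Brown, Jr. and M. Comenetz, \emph{Pontrjagin duality for
generalized homology and cohomology theories}, Amer. J. Math. \textbf{98}
(1976), 1--27.

\bibitem{DH} E. S. Devinatz and M. J. Hopkins, \emph{Homotopy fixed point
spectra for closed subgroups of the Morava stabilizer groups}, Topology
\textbf{43} (2004), 1--47.

\bibitem{GH} P. G. Goerss and H.-W. Henn, \emph{The Brown--Comenetz dual of the
$K(2)$-local sphere at the prime $3$}, Adv. Math. \textbf{288} (2016);
arXiv:1212.2836.

\bibitem{GHM} P. Goerss, H.-W. Henn and M. Mahowald, \emph{The homotopy of
$L_2V(1)$ for the prime $3$}, Progr. Math. \textbf{215} (2004), 125--151.

\bibitem{GHMR} P. Goerss, H.-W. Henn, M. Mahowald and C. Rezk,
\emph{A resolution of the $K(2)$-local sphere at the prime $3$}, Ann. of Math.
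\textbf{162} (2005), 777--822.

\bibitem{Pic} P. Goerss, H.-W. Henn, M. Mahowald and C. Rezk,
\emph{On Hopkins' Picard groups for the prime $3$ and chromatic level $2$},
J. Topol. \textbf{8} (2015); arXiv:1210.7033.

\bibitem{Henn} H.-W. Henn, \emph{Centralizers of elementary abelian
$p$-subgroups and mod-$p$ cohomology of profinite groups}, Duke Math. J.
\textbf{91} (1998), 561--585.

\bibitem{HG} M. J. Hopkins and B. H. Gross, \emph{The rigid analytic period
mapping, Lubin--Tate space, and stable homotopy theory}, Bull. Amer. Math. Soc.
\textbf{30} (1994), 76--86.

\bibitem{HMS} M. J. Hopkins, M. Mahowald and H. Sadofsky, \emph{Constructions
of elements in Picard groups}, Contemp. Math. \textbf{158} (1994), 89--126.

\bibitem{HSad} M. Hovey and H. Sadofsky, \emph{Invertible spectra in the
$E(n)$-local stable homotopy category}, J. London Math. Soc. \textbf{60}
(1999), 284--302.

\bibitem{HS} M. Hovey and N. P. Strickland, \emph{Morava $K$-theories and
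localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no. 666.

\bibitem{KS} Y. Kamiya and K. Shimomura, \emph{A relation between the Picard
group of the $E(n)$-local homotopy category and $E(n)$-based Adams spectral
sequence}, Contemp. Math. \textbf{346} (2004).

\bibitem{Arf} D. C. Ravenel, \emph{The non-existence of odd primary Arf
invariant elements in stable homotopy}, Math. Proc. Cambridge Philos. Soc.
\textbf{83} (1978), 429--443.

\bibitem{Green} D. C. Ravenel, \emph{Complex cobordism and stable homotopy
groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem{Shi} K. Shimomura, \emph{The homotopy groups of the $L_2$-localized
Toda--Smith spectrum $V(1)$ at the prime $3$}, Trans. Amer. Math. Soc.
\textbf{349} (1997), 1821--1850.

\bibitem{Str} N. P. Strickland, \emph{Gross--Hopkins duality}, Topology
\textbf{39} (2000), 1021--1033.

\bibitem{Sym} P. Symonds, \emph{The Tate--Farrell cohomology of the Morava
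stabilizer group $S_{p-1}$ with coefficients in $E_{p-1}$}, Contemp. Math.
\textbf{346} (2004).

\end{thebibliography}

\end{document}
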